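\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\cn}{cr}

\title{A short proof of a theorem on immersions and Albertson's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{weak immersion} of $K_k$ consists of $k$ vertices and edge-disjoint paths joining every two of them. It is conjectured that chromatic number $k$ forces such a configuration. Using a probabilistic construction, Fox, Pach, and Suk confirmed this for graphs with at most $(1.64-o(1))k$ vertices. We give a short deterministic proof that works for every $k$ and for up to $(5k-2)/3$ vertices. It is an induction whose only outside ingredients are Gallai's theorem on critical graphs and Vizing's theorem. We also recover their application to Albertson's conjecture, with $5/3$ in place of $1.64$. Finally, combining our induction step with a recent theorem of Dahlke extends the immersion result to $2k-2$ vertices.
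\end{abstract}

\section{Introduction}

A graph of chromatic number $k$ need not have a clique of size $k$, but several well known conjectures say that it should contain $K_k$ in some weaker sense. Hadwiger's conjecture predicts that $K_k$ is present as a minor. Haj\'os asked for a subdivision of $K_k$, and Catlin \cite{Cat} showed that this is too much to ask when $k\ge 7$. One way to relax Haj\'os' requirement is to let the paths of the subdivision share vertices, but not edges.

Formally, a \emph{weak immersion} of a graph $F$ in a graph $G$ consists of
\begin{enumerate}
\item distinct vertices $\phi(u)$ of $G$, one for each $u\in V(F)$, called the \emph{branch vertices}; and
\item pairwise edge-disjoint paths in $G$, one from $\phi(u)$ to $\phi(v)$ for each $uv\in E(F)$.
\end{enumerate}
The following conjecture goes back to Lescure and Meyniel \cite{LM}, whose version also forbids branch vertices in the interior of the paths. In the present form it was posed by Abu-Khzam and Langston \cite{AL}.

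\begin{conjecture}[\cite{LM,AL}]\label{c1}
If $\chi(G)\ge k$, then $G$ contains a weak immersion of $K_k$.
\end{conjecture}

The conjecture is known for $k\le 7$ (see \cite{DKMO}). Gauthier, Le, and Wollan \cite{GLW} showed that chromatic number at least $3.54k+4$ is enough. Dahlke \cite{Da} recently settled the case of independence number two, and Deng and Wu \cite{DW} obtained the Lescure--Meyniel version in that case.

Fox, Pach, and Suk \cite[Theorem 1.2]{FPS} proved Conjecture \ref{c1} for $k$-chromatic graphs on $n$ vertices in two ranges:
\begin{itemize}
\item[(i)] $n<1.4k-0.6$, for every $k$;
\item[(ii)] $n<(1.64-\varepsilon)k$, for every $\varepsilon>0$ and all sufficiently large $k$.
\end{itemize}
For (ii), they select the branch vertices and the first edges of the paths by a semi-random process. They then bound the degrees and multiplicities of an auxiliary multigraph, using concentration inequalities and a constrained optimization. Our purpose is to give one elementary argument for both ranges.

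\begin{theorem}\label{main1}
Let $G$ be a graph on $n$ vertices with $\chi(G)\ge k\ge 1$. If $n\le (5k-2)/3$, then $G$ contains a weak immersion of $K_k$.
\end{theorem}

This contains (i) and (ii), because $(5k-2)/3$ exceeds $1.4k-0.6$ for all $k\ge1$ and is at least $1.64k$ for all $k\ge 25$.

The main new observation is that a maximal independent set and a vertex adjacent to all others together supply two more branch vertices (Lemma \ref{step}). If the independent set has at least three elements, deleting it along with that vertex removes at least four vertices and at most two colors, so induction applies. If there is no independent set of size three, the color classes have size at most two, and the paths can be written down directly (Lemma \ref{pairs}).

Several ingredients come from earlier work. As in \cite{FPS}, we begin with Gallai's decomposition, and we use an edge-coloring to send paths of length four through another part of it. Vizing's theorem was used to build clique immersions in very dense graphs by DeVos et al.\ \cite{DDFMMS}. Lemma \ref{step} is modeled on an induction of Vergara \cite{Ve}, who deletes two nonadjacent vertices and routes through their common neighbors; see also \cite{BQSZ}. Sadhu \cite{Sa} deletes independent triples to reach independence number two, in order to count edges of critical graphs. In Lemma \ref{pairs}, the choice of the vertex $v$, the forced pairs, and the paths of length three between them follow \cite{Da,DW}. No theorem of these papers is used in proving Theorem \ref{main1}.

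The motivation in \cite{FPS} was a problem about the \emph{crossing number} $\cn(G)$, the minimum number of crossings over all plane drawings of $G$.

\begin{conjecture}[Albertson, see \cite{ACF}]\label{c2}
If $\chi(G)=k$, then $\cn(G)\ge \cn(K_k)$.
\end{conjecture}

Small values of $k$ are treated in \cite{ACF,BT,Ac,Cr,CM}, and a recent preprint of Sadhu \cite{Sa} presents a computer-assisted proof for all $k$. Fox, Pach, and Suk \cite[Theorem 1.4]{FPS} proved Conjecture \ref{c2} in the range (ii). Their result also has a short derivation from Theorem \ref{main1}.

\begin{theorem}\label{main2}
Let $\varepsilon>0$, and let $k$ be sufficiently large in terms of $\varepsilon$. Then $\cn(G)\ge\cn(K_k)$ for every $k$-chromatic graph $G$ with at most $(5/3-\varepsilon)k$ vertices.
\end{theorem}

\noindent\textbf{Organization.} In Section \ref{sec2}, we deduce Theorem \ref{main1} from Lemmas \ref{step} and \ref{pairs}, which are proved in Section \ref{sec3}. These two sections contain the whole proof of the immersion theorem. Theorem \ref{main2} is proved in Section \ref{sec4}. In Section \ref{sec5}, we show that Dahlke's theorem allows $(5k-2)/3$ to be replaced by $2k-2$.

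\section{Weak immersion}\label{sec2}

All graphs are finite and simple, and $|G|$ is the number of vertices of $G$. A vertex is \emph{dominating} if it is adjacent to all other vertices. The \emph{join} $G_1\vee G_2$ of two disjoint graphs is obtained by adding all edges between them; its chromatic number is $\chi(G_1)+\chi(G_2)$. Weak immersion is transitive: substituting edge-disjoint paths for edges turns edge-disjoint paths into edge-disjoint trails, and each trail contains a path with the same ends.

A graph is \emph{$k$-critical} if it has chromatic number $k$ and all its proper subgraphs are $(k-1)$-colorable. Such a graph has minimum degree at least $k-1$, and every graph of chromatic number at least $k$ has a $k$-critical subgraph. We rely on two classical theorems.

\begin{lemma}[Gallai \cite{Ga}]\label{gallai}
A $k$-critical graph whose complement is connected has at least $2k-1$ vertices.
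\end{lemma}

\begin{lemma}[Vizing \cite{Vi}]\label{vizing}
A simple graph of maximum degree $\Delta$ has a proper edge-coloring with $\Delta+1$ colors.
\end{lemma}

The \emph{parts} of a critical graph $G$ are its subgraphs induced by the components of the complement of $G$. As $G$ is the join of its parts, each part is critical. The one-vertex parts are the dominating vertices. Any other part $H$ is not complete, whereas the only critical graphs of chromatic number at most two are $K_1$ and $K_2$. Together with Lemma \ref{gallai}, this gives
\begin{equation}\label{part}
\chi(H)\ge 3\qquad\text{and}\qquad |H|\ge 2\chi(H)-1.
\end{equation}

The next two lemmas are the two cases of our induction.

\begin{lemma}\label{step}
Let $k\ge3$, let $G$ have minimum degree at least $k-1$, let $t$ be a dominating vertex of $G$, and let $I$ be a maximal independent set of $G-t$. If $G-I-t$ contains a weak immersion of $K_{k-2}$, then $G$ contains a weak immersion of $K_k$.
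\end{lemma}

\begin{lemma}\label{pairs}
Let $r\ge 3$, and let $H$ be an $r$-critical graph with at least $2r-1$ vertices and no independent set of size three. If $s\ge\lfloor r/2\rfloor$, then $H\vee K_s$ contains a weak immersion of $K_{r+s}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main1}]
We use induction on $k$. We may assume that $G$ is $k$-critical and not complete. Write $G=H\vee G'$, where $H$ is a part with more than one vertex, and put $r=\chi(H)$ and $s=\chi(G')=k-r$. By (\ref{part}),
\[
3s\le 3|G'|\le (5k-2)-3(2r-1)=5s-r+1\le 5s-2.
\]
Hence $2s\ge r-1$, that is, $s\ge\lfloor r/2\rfloor\ge 1$. Also $|G'|\le(5s-2)/3$, so $G'$ contains a weak immersion of $K_s$ by induction. Therefore $G$ contains a weak immersion of $G^*=H\vee K_s$, and it is enough to find one of $K_k$ in $G^*$.

If $H$ has no independent set of size three, Lemma \ref{pairs} does this. Otherwise, let $I$ be a maximal independent set of $H$ with $|I|\ge3$, and let $t$ be a vertex of the $K_s$. The graph $G^*-I-t$ has chromatic number at least $k-2$ and at most $n-4\le (5(k-2)-2)/3$ vertices. By induction, it contains a weak immersion of $K_{k-2}$. Since $G^*$ has minimum degree at least $k-1$, and $I$ is a maximal independent set of $G^*-t$, Lemma \ref{step} completes the proof.
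\end{proof}

\section{Proofs of Lemmas \ref{step} and \ref{pairs}}\label{sec3}

\begin{proof}[Proof of Lemma \ref{step}]
Let $U$ be the set of $k-2$ branch vertices of the given immersion, and let $W$ be the set of the other vertices of $G-I-t$. Each $y\in I$ has at least $k-2=|U|$ neighbors in $U\cup W$, so it has at least as many neighbors in $W$ as non-neighbors in $U$. Choose $x\in I$ with the fewest non-neighbors in $U$, and call them $u_1,\dots,u_d$. Then \emph{every vertex of $I$ has at least $d$ neighbors in $W$}.

We add $x$ and $t$ to the branch vertices. Single edges join $t$ to $U\cup\{x\}$, and join $x$ to its neighbors in $U$. It remains to connect $x$ to each $u_i$.

By the maximality of $I$, each $u_i$ has a neighbor $y_i\in I\setminus\{x\}$; these need not be distinct. Greedily choose distinct $w_1,\dots,w_d\in W$ with $w_i$ adjacent to $y_i$. If exactly $q$ of the $w_i$ are not adjacent to $x$, then $x$ has at least $d-(d-q)=q$ neighbors in $W\setminus\{w_1,\dots,w_d\}$. So we can assign distinct such neighbors $z_i$ to these $q$ indices $i$. Define the path
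\[
P_i=\begin{cases}
x,\,w_i,\,y_i,\,u_i & \text{if $w_i$ is adjacent to $x$,}\\
x,\,z_i,\,t,\,w_i,\,y_i,\,u_i & \text{otherwise.}
\end{cases}
\]
Each edge of $P_i$ contains one of $u_i,w_i,z_i$, and none of these vertices lies on another $P_j$. Thus the $P_i$ are edge-disjoint. None of their edges joins two branch vertices, so they avoid the single edges above. Finally, all the new edges meet $I\cup\{t\}$, so none of them belongs to the given immersion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pairs}]
Let $v$ be a vertex of $H$ with the largest number of non-neighbors, say $d$. The graph $H-v$ is $(r-1)$-colorable and has at least $2r-2$ vertices, so it splits into $r-1$ independent sets of size two, which we call \emph{pairs}. Every vertex outside a pair has a neighbor in that pair. Call a pair \emph{free} if both its vertices are adjacent to $v$, and \emph{forced} otherwise. There are $d$ forced pairs and $r-1-d$ free ones.

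Label the pairs $\{u_i,w_i\}$ so that every $u_i$ is adjacent to $v$ and, subject to this, $U=\{u_1,\dots,u_{r-1}\}$ spans as many edges as possible. Let $T$ be the vertex set of $K_s$. The branch vertices are those of $\{v\}\cup U\cup T$, and any two adjacent ones are joined by their edge.

It remains to connect nonadjacent vertices $u_i,u_j$. For these, both $u_iw_j$ and $w_iu_j$ are edges. If the two pairs are forced, then $w_i$ and $w_j$ are non-neighbors of $v$ and hence adjacent, so we use the path
\[
u_i,\,w_j,\,w_i,\,u_j.
\]
Let $F$ be the graph on $U$ in which $u_iu_j$ is an edge if $u_i$ and $u_j$ are still not connected. We claim that every $u_i$ has degree at most $(r-2)/2$ in $F$.
\begin{itemize}
\item Suppose $\{u_i,w_i\}$ is free. Every non-neighbor of $u_i$ in $U\setminus\{u_i\}$ is adjacent to $w_i$. If there were more than $(r-2)/2$ of them, exchanging $u_i$ and $w_i$ would increase the number of edges in $U$.
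\item Suppose $\{u_i,w_i\}$ is forced. The degree is at most $d-1$, since $u_i$ has at most $d$ non-neighbors and $w_i$ is one of them. It is also at most $r-1-d$, the number of free pairs. The average of these two bounds is $(r-2)/2$.
\end{itemize}
As $|T|\ge\lfloor r/2\rfloor$, Lemma \ref{vizing} gives a proper edge-coloring of $F$ whose colors are vertices of $T$. For an edge $u_iu_j$ of color $t$, use the path
\[
u_i,\,w_j,\,t,\,w_i,\,u_j.
\]
An edge $u_iw_j$ or $w_iw_j$ can occur only on the path between $u_i$ and $u_j$. An edge $w_it$ can occur only on the path of an edge of $F$ that contains $u_i$ and has color $t$, and there is at most one such edge. None of these edges joins two branch vertices, so all our paths are edge-disjoint.
\end{proof}

\section{Albertson's conjecture}\label{sec4}

We now deduce Theorem \ref{main2}. As in \cite{FPS}, we either complete $G$ by adding edges, or turn an immersion into a drawing and pay for the extra crossings with unused edges. Our unused edges form a complete bipartite graph, a device that also appears in \cite{Sa}. We recall that in a drawing with the minimum number of crossings, adjacent edges do not cross and no two edges cross twice. The only estimate we quote is the crossing lemma.

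\begin{lemma}[\cite{ACNS,Le}]\label{crossing}
There is a constant $c>0$ such that every graph with $N$ vertices and $M\ge4N$ edges has crossing number at least $cM^3/N^2$.
\end{lemma}

In particular, we can fix $\delta>0$ such that $\cn(K_k)\ge\delta k^4$ for all large $k$. The following is a crude form of an estimate in \cite[Section 4]{FPS}.

\begin{lemma}\label{smooth}
If an $n$-vertex graph $G$ contains a weak immersion of $K_k$, then $\cn(K_k)\le\cn(G)+n^3$.
\end{lemma}

\begin{proof}
In an optimal drawing of $G$, surround each vertex by a small disk. Outside the disks, draw the edges of $K_k$ along the paths of the immersion. Since the paths are edge-disjoint, this gives at most $\cn(G)$ crossings. Inside the disk of a vertex $x$, replace each path through $x$ by a chord, and each path ending at $x$ by a segment ending at $x$, perturbing them into general position. Each disk has fewer than $n$ chords and segments, hence at most $n^2$ crossings. Self-crossings of edges can be removed without creating new crossings.
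\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume that $G$ is $k$-critical. Let $n=|G|$ and $m=n-k\le(2/3-\varepsilon)k$. By (\ref{part}), each part $H$ with more than one vertex satisfies $|H|\le\frac52(|H|-\chi(H))$. Summing over the parts, at most $5m/2$ vertices are not dominating. So at least $k-3m/2\ge 3\varepsilon k/2$ vertices are dominating.

\medskip
\noindent\textbf{Case 1:} $m\le\delta k$. Every vertex has at most $m$ non-neighbors, so $G$ is missing at most $5m^2/4$ edges. Add them one at a time. Drawing a new edge $xy$ alongside a path $x,t,y$ in an optimal drawing, where $t$ is dominating, creates at most $2\binom n2+n=n^2$ crossings. Therefore
\[
\cn(K_n)\le\cn(G)+\tfrac54m^2n^2\le \cn(G)+4m^2k^2\le\cn(G)+4\delta mk^3.
\]
On the other hand, averaging over the copies of $K_k$ in an optimal drawing of $K_n$ gives
\[
\cn(K_n)\ge\frac{\binom n4}{\binom k4}\cn(K_k)\ge\Bigl(1+\frac{m}{k}\Bigr)^4\cn(K_k)\ge\cn(K_k)+4\delta mk^3.
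\]
Hence $\cn(G)\ge\cn(K_k)$.

\medskip
\noindent\textbf{Case 2:} $m>\delta k$. Let $T$ be a set of $\lceil\varepsilon k\rceil$ dominating vertices. Then $\chi(G-T)=k-|T|$, and for large $k$ we have $3(n-|T|)\le5(k-|T|)-2$, because $2|T|+2\le3\varepsilon k$. By Theorem \ref{main1}, $G-T$ contains a weak immersion of $K_{k-|T|}$. Let $W$ be the set of its $m$ non-branch vertices in $G-T$. Adding $T$ to the branch vertices, using single edges, gives a weak immersion of $K_k$ that avoids the complete bipartite graph $B$ between $T$ and $W$.

The graph $B$ has at most $2k$ vertices and at least $\varepsilon\delta k^2$ edges. For large $k$, Lemma \ref{crossing} gives $\cn(B)\ge c(\varepsilon\delta)^3k^4/4\ge n^3$. By Lemma \ref{smooth},
\[
\cn(G)\ge\cn(G-E(B))+\cn(B)\ge(\cn(K_k)-n^3)+n^3=\cn(K_k).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec5}

Lemma \ref{step} trades two colors for at least four vertices, so it would support a ratio of $2$ rather than $5/3$. Dahlke \cite{Da} proved, by a considerably longer argument than that of Lemma \ref{pairs}, that every graph $G$ with no independent set of size three contains a weak immersion of $K_{\chi(G)}$. Quoting this result, we can reach the ratio $2$. Nothing in the previous sections depends on it.

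\begin{theorem}\label{main3}
If $\chi(G)\ge k$ and $|G|\le2k-2$, then $G$ contains a weak immersion of $K_k$.
\end{theorem}

\begin{proof}
We use induction on $|G|$, and assume that $G$ is $k$-critical. By Dahlke's theorem, we may also assume that $G$ has a maximal independent set $I$ with $|I|\ge3$. If $G$ has a dominating vertex $t$, then $G-I-t$ has chromatic number at least $k-2$ and at most $2(k-2)-2$ vertices. In this case we finish by induction and Lemma \ref{step}.

Otherwise, by Lemma \ref{gallai}, $G$ has two distinct parts $H$ and $H'$, and both satisfy (\ref{part}). Suppose that $r=\chi(H)\le\chi(H')$, so that $|H'|\ge2r-1$. Partition $V(H)=U\cup W$ with $|U|=r$, and let $G^*$ be obtained from $G-W$ by making $U$ a clique. Then $\chi(G^*)=k$ and $|G^*|<|G|$, so it suffices to find a weak immersion of $G^*$ in $G$.

For this we use the paths of \cite{FPS}. Each $u\in U$ has degree at least $r-1$ in $H$, so there is an injection $f_u$ from its non-neighbors in $U\setminus\{u\}$ to its neighbors in $W$. Take the nonadjacent pairs $u,u'\in U$ in turn, and put $w=f_u(u')$ and $w'=f_{u'}(u)$. If $w=w'$, use the path $u,w,u'$. If not, use the path $u,w,z,w',u'$, where $z\in V(H')$ is chosen so that $wz$ and $w'z$ are still unused. Each vertex of $W$ serves at most $r$ pairs, so at most $2(r-1)<|H'|$ choices of $z$ are excluded. These paths are edge-disjoint, and all their edges meet $W$. Together with the edges of $G-W$, they form the required immersion.
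\end{proof}

\end{document}
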